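\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The Strong Nullstellensatz over division rings]{The Strong Hilbert Nullstellensatz for polynomials in several variables over an arbitrary division ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove a strong Nullstellensatz for right ideals of polynomials in central variables over an arbitrary division ring $D$. As in Hilbert's theorem, the zeros are taken in a suitable extension of $D$. We then ask when the zeros in $D^n$, with commuting components or not, give the same result, as they do for the quaternions. If the center is uncountable or $D$ is locally finite, this happens exactly when $D$ is algebraically closed and algebraic over a perfect center. Finally we construct division rings of this kind which have infinite dimension over their center.
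\end{abstract}
\maketitle

\section{Introduction}

The Hilbert Nullstellensatz applies to every field: a polynomial vanishes at all the zeros of an ideal, taken in an algebraically closed extension, if and only if it belongs to the radical of that ideal. Algebraic geometry over division rings needs a statement of the same generality. The goal of this paper is to prove one, and to determine how much of the known quaternionic theory is special to the quaternions.

Let $D$ be a division ring with center $k$, and let $D[q_1,\ldots,q_n]$ be the ring of polynomials in $n$ central variables. We write coefficients on the right and evaluate $P=\sum_\ell q_1^{\ell_1}\cdots q_n^{\ell_n}p_\ell$ at $a\in D^n$ by
\[P(a)=\sum_\ell a_1^{\ell_1}\cdots a_n^{\ell_n}p_\ell.\]
For $D=\mathbb H$ this is the ring of slice regular polynomials with the slice product. Given a right ideal $I$, let $\V(I)\subseteq D^n$ be the set of its common zeros, and let $\V_c(I)$ consist of those with commuting components. Let $\J(Z)$ be the set of polynomials vanishing on $Z\subseteq D^n$.

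For $D=\mathbb H$, Alon and Paran \cite{AP1} proved that $\J(\V_c(I))=\sqrt I$, where $\sqrt I$ is the intersection of the completely prime right ideals containing $I$. Gori, Sarfatti and Vlacci \cite{GSV}, and independently Alon and Paran \cite{AP2}, then obtained
\begin{equation}\label{gsv}
\J(\V(I))=\sqrt I .
\end{equation}
Aryapoor \cite{Ar1} described this radical explicitly. Cimpri\v c \cite{Ci} showed that it equals the smallest semiprime right ideal containing $I$, which we denote by $\rad(I)$. The correspondence between prime right ideals and irreducible sets was completed in \cite{GSV2}.

Less is known for other coefficients. The paper \cite{AP2} ends by asking whether its main theorem, $\J(\V(I))=\J(\V_c(I))$, holds over all division rings, and \cite{ACP} shows that it does not. For finite-dimensional algebras of coefficients, Cimpri\v c and Sch\"otz \cite{CS} proved that semiprime one-sided ideals are intersections of maximal ones. Without finiteness assumptions, the results we know in several variables concern maximal right ideals. These have finite codimension by a theorem of Amitsur and Small \cite{AS}. The \emph{weak} Nullstellensatz, which says that they all come from points, is studied in \cite{Ar2,P1,P2}; in particular every division ring embeds in one which satisfies it \cite{Ar2}.

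Our first result is a strong Nullstellensatz with no hypothesis on $D$. By an \emph{extension} of $D$ we always mean a division ring containing $D$ in which $k$ is still central.

\begin{thmA}
Let $D$ be any division ring and let $I$ be a right ideal in $D[q_1,\ldots,q_n]$. A polynomial belongs to $\rad(I)$ if and only if it vanishes at all the zeros of $I$ with commuting components, in all the extensions of $D$.

Moreover, $D$ has an extension $\Omega$ with center $k$ such that
\[\J(\V_c(I))=\sqrt I=\rad(I)\]
for every $n$ and every right ideal $I$ in $\Omega[q_1,\ldots,q_n]$.
\end{thmA}

The key point is that every prime right ideal is the ideal of a single point in some extension. We obtain this point from Cohn's embedding theorems, by placing a bimodule inside a division ring. Related uses of bimodules appear in \cite{Sch}, and for $n=1$ the second statement is close to a theorem of Resco \cite{Re}.

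Next we consider all the points of $D^n$, as in \eqref{gsv}. We call $D$ \emph{algebraically closed} if every non-constant polynomial in $D[q]$ has a zero in $D$. We call it \emph{locally finite} if each finite subset generates a finite-dimensional $k$-algebra.

\begin{thmB}
Assume that $k$ is uncountable or that $D$ is locally finite. Then $\J(\V(I))=\rad(I)$ for every $n$ and every right ideal $I$ in $D[q_1,\ldots,q_n]$ if and only if $D$ is algebraically closed, $D$ is algebraic over $k$, and $k$ is perfect. In this case \eqref{gsv} holds as well.
\end{thmB}

By a theorem of Baer \cite[Theorem 16.15]{Lam}, a non-commutative algebraically closed division ring of finite dimension over its center is the quaternion algebra over a real closed field. The infinite-dimensional examples known to us, such as that of Makar-Limanov \cite{ML}, contain transcendental elements. One might therefore expect Theorem B to single out the quaternions among non-commutative division rings. It does not.

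\begin{thmC}
Every countable division ring of characteristic zero which is finite-dimensional over its center has an extension which is algebraically closed, locally finite, and infinite-dimensional over its center. Over this extension, \eqref{gsv} holds for every $n$ and every right ideal $I$.
\end{thmC}

From these rings we also obtain a division ring over which the weak Nullstellensatz holds while the equality $\J(\V_c(I))=\rad(I)$ fails.

The paper has the following structure. Section 2 collects the facts we need on evaluation and on radicals. In Section 3 we study vanishing sets, first in extensions of $D$ and then in $D$ itself. Theorems A and B are proved in Section 4, together with the correspondence between right ideals and algebraic sets. Section 5 is devoted to Theorem C and to the comparison between the weak and the strong Nullstellensatz.

\section{Introduction to polynomials over a division ring}

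Throughout, $D$ is a division ring with center $k$, and
\[R=D[q_1,\ldots,q_n],\qquad C=k[q_1,\ldots,q_n].\]
The ring $R=C\otimes_kD$ is a Noetherian domain with center $C$. Since $D$ is central simple over $k$, for every commutative $k$-algebra $B$ the two-sided ideals of $B\otimes_kD$ are generated by ideals of $B$. In particular $L\otimes_kD$ is simple for every field $L\supseteq k$.

Let $E$ be an extension of $D$, and denote by $E^n_c$ the set of points of $E^n$ with commuting components. A point $a\in E_c^n$ turns $E$ into a right $R$-module $E_a$, by the rule
\[w\cdot P=\sum_\ell a^\ell\, w\, p_\ell\qquad\text{for } P=\sum_\ell q^\ell p_\ell .\]
For $w\in E\setminus\{0\}$, $P\in R$ and $z\in C$ we have
\begin{equation}\label{eval}
w\cdot P=w\,P(w^{-1}aw),\qquad (zP)(a)=z(a)P(a).
\end{equation}
In particular
\[I_a=\{P\in R:\ P(a)=0\}\]
is the annihilator of $1\in E_a$, and so it is a right ideal. Hence a point of $E^n_c$ is a zero of a right ideal as soon as it is a zero of a set of generators. If $E=D$, then $D_a$ is simple and $I_a$ is maximal.

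\begin{definition}
A right ideal $I$ in $R$ is called
\begin{itemize}
\item \emph{semiprime} if $PRP\subseteq I$ implies $P\in I$;
\item \emph{prime} if $I\ne R$ and, for $z\in C$ and $P\in R$, the condition $zP\in I$ implies $z\in I$ or $P\in I$;
\item \emph{completely prime} if $I\neq R$ and the conditions $PQ\in I$, $PI\subseteq I$ imply $P\in I$ or $Q\in I$.
\end{itemize}
We denote by $\rad(I)$ the smallest semiprime right ideal containing $I$, and by $\sqrt I$ the intersection of the completely prime right ideals containing $I$.
\end{definition}

For $D=\mathbb H$ the first two notions are those used in \cite{Ci}; prime right ideals are called $C$-prime in \cite{GSV2}. The third notion is due to Reyes \cite{Rey}.

Each of the following properties implies the next: maximal, completely prime, prime, semiprime. Indeed, if $I$ is maximal and $PI\subseteq I$, then left multiplication by $P$ is an endomorphism of the simple module $R/I$, so it is zero or injective. The second implication holds because $zI\subseteq I$ for $z\in C$. For the third, write $RPR=\mathfrak aR$ with $\mathfrak a$ an ideal of $C$. If $I$ is prime, $PRP\subseteq I$ and $P\notin I$, then $\mathfrak aP\subseteq I$ gives $\mathfrak a\subseteq I$, so $P\in I$, a contradiction. Therefore
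\begin{equation}\label{chain}
\rad(I)\subseteq\sqrt I\subseteq \J(\V_c(I)).
\end{equation}

For a prime ideal $\p$ of $C$, set
\[I(\p)=\{P\in R:\ sP\in I+\p R\ \text{ for some } s\in C\setminus\p\}.\]
This right ideal contains $I$ and $\p$, and it is either prime or equal to $R$. The next result extends to all division rings a description of $\rad(I)$ known for $\mathbb H$ from \cite{Ci}.

\begin{proposition}\label{radical}
For every right ideal $I$ in $R$ we have $\rad(I)=\bigcap_\p I(\p)$. In particular, $\rad(I)$ is the intersection of the prime right ideals containing $I$.
\end{proposition}

\begin{proof}
Each $I(\p)$ is semiprime, so it contains $N=\rad(I)$. Conversely, let $P\notin N$ and consider the proper ideal $\mathfrak a=\{z\in C: zP\in N\}$. If $z^2\in\mathfrak a$, then $(zP)R(zP)=z^2PRP\subseteq N$, so $z\in\mathfrak a$. Thus $\mathfrak a$ is the intersection of its finitely many minimal primes. Let $\p$ be one of them, and choose $t\in C\setminus\p$ with $t\p\subseteq\mathfrak a$.

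Suppose that $P\in I(\p)$, say $sP=Q+P'$ with $s\notin\p$, $Q\in I$ and $P'\in\p R$. Then $\p\, tP'\subseteq N$, and hence
\[(tP')R(tP')\subseteq tP'\,\p R\subseteq N.\]
So $tP'\in N$, and then $tsP\in N$. This gives $ts\in\mathfrak a\subseteq\p$, which is impossible.
\end{proof}

We will use two embedding theorems of Cohn. In both cases the relevant ring (the coproduct, or the tensor ring) is a free ideal ring, and every free ideal ring embeds in a division ring. See \cite[\S5.3]{Co2} and \cite[\S2.6 and Chapter 7]{Co1}.

\begin{theorem}[Cohn]\label{cohn}\
\begin{enumerate}
\item Two division rings with a common division subring can be embedded in a third division ring by maps which agree on that subring.
\item If $F$ is a division ring and $N$ is an $F$-bimodule, then the tensor ring $F\oplus N\oplus(N\otimes_FN)\oplus\cdots$ embeds in a division ring.
\end{enumerate}
\end{theorem}

We may always assume that the new division ring is generated by the given rings. Since centralizers are division subrings, a field which is central in the given rings then remains central.

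\section{Vanishing sets of polynomials over a division ring}

In this section we first construct zeros of right ideals in extensions of $D$. We then isolate an obstruction to the Nullstellensatz on the whole of $D^n$, and finally we study division rings for which this obstruction disappears.

\subsection{Polynomials which vanish at a point of an extension}

\begin{lemma}\label{bimodule}
Let $L\supseteq k$ be a field and let $M$ be an $(L,D)$-bimodule on which the two actions of $k$ agree. Then there is an extension $E$ of $D$, containing $L$ as a $k$-subalgebra, such that $M$ is isomorphic to an $(L,D)$-subbimodule of $E$.
\end{lemma}

\begin{proof}
By Theorem \ref{cohn}(1) there is a division $k$-algebra $F$ containing both $L$ and $D$. Put $N=F\otimes_LM\otimes_DF$. The tensor products are taken over division rings, so the map $v\mapsto1\otimes v\otimes1$ is an embedding of $(L,D)$-bimodules $M\to N$. The field $k$ is central in the tensor ring of $N$ over $F$. Theorem \ref{cohn}(2) now provides $E$.
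\end{proof}

The lemma gives a generic point for each prime right ideal.

\begin{proposition}\label{generic}
A right ideal $I$ in $R$ is prime if and only if $I=I_a$ for some extension $E$ of $D$ and some $a\in E^n_c$.
\end{proposition}

\begin{proof}
Every $I_a$ is prime by \eqref{eval}. Conversely, let $I$ be prime. Then $\p=I\cap C$ is a prime ideal and $R/I$ is torsion-free over $C/\p$. Let $L$ be the field of fractions of $C/\p$, and let $\xi\in L^n$ be the image of $(q_1,\ldots,q_n)$. Then $R/I$ embeds in the $(L,D)$-bimodule $M=L\otimes_{C/\p}R/I$.

Embed $M$ in $E$ as in Lemma \ref{bimodule}, and let $w\neq0$ be the image of $1+I$. The image of $P+I$ is
\[\sum_\ell\xi^\ell\, w\,p_\ell=w\,P(w^{-1}\xi w).\]
The point $a=w^{-1}\xi w$ has commuting components, and $P(a)=0$ if and only if $P\in I$.
\end{proof}

\subsection{Polynomials which vanish at points with non-commuting components}

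A \emph{Weyl pair} in $D$ is a pair of elements $a,b$ such that $ab-ba=1$. For distinct $a,c\in D$ and $u=c-a$ we have
\[c^2-2ca+a^2=u^2+au-ua=u\bigl(1-(au^{-1}-u^{-1}a)\bigr)u.\]
Therefore
\begin{equation}\label{weyl}
c^2-2ca+a^2=0\quad\Longleftrightarrow\quad a,\ (c-a)^{-1}\ \text{ is a Weyl pair.}
\end{equation}
The expression on the left is both the value of $(q_1-q_2)^2$ at $(c,a)$ and the value of $(q-a)^2$ at $c$. These two readings give the next two lemmas.

\begin{lemma}\label{withweyl}
Suppose that $D$ contains a Weyl pair, and let $I=(q_1-q_2)^2D[q_1,q_2]$. Then $q_1-q_2$ belongs to $\rad(I)$ but does not vanish on $\V(I)$.
\end{lemma}

\begin{proof}
The first claim holds because $q_1-q_2$ is central. Let $a,b$ be a Weyl pair and put $c=a+b^{-1}$. For $d\in D$, the value of $(q_1-q_2)^2q_1^iq_2^jd$ at $(c,a)$ is $c^i(c^2-2ca+a^2)a^jd$, which is zero by \eqref{weyl}. Hence $(c,a)\in\V(I)$, while $c\neq a$.
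\end{proof}

\begin{lemma}\label{noweyl}
Suppose that $D$ contains no Weyl pair and that $a\in D$ is transcendental over $k$. Let $I=(q-a)^2D[q]$. Then $q-a$ vanishes on $\V(I)$ but does not belong to $\rad(I)$.
\end{lemma}

\begin{proof}
By \eqref{weyl} we have $\V(I)=\{a\}$. The submodule $(q-a)D[q]/I$ of $D[q]/I$ and the corresponding quotient are both isomorphic to $D_a$. A non-zero $z\in k[q]$ acts on $D_a$ as left multiplication by $z(a)\ne0$, so it acts injectively on $D[q]/I$. Thus $I$ is prime, and $\rad(I)=I$ does not contain $q-a$.
\end{proof}

\subsection{Polynomials over algebraic division rings}

Following Amitsur \cite{Am}, we say that $D$ has \emph{locally bounded degree} if the elements of each finite-dimensional $k$-subspace $W$ of $D$ are algebraic over $k$, of degree bounded in terms of $W$. Locally finite division rings have this property. So do algebraic division rings with uncountable center \cite{Am}. Indeed, the elements of degree at most $N$ form a Zariski closed subset of $W$, and over an uncountable field $W$ is not a countable union of proper closed subsets.

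\begin{lemma}\label{artinian}
If $k$ is infinite and $D$ has locally bounded degree, then $L\otimes_kD$ is simple Artinian for every finitely generated field extension $L$ of $k$.
\end{lemma}

\begin{proof}
Let $t=(t_1,\ldots,t_r)$ be central variables and let $0\ne g\in D[t]$. The values $g(\lambda)$, for $\lambda\in k^r$, lie in a finite-dimensional subspace, so they have degree at most some $N$. The coordinates of $1,g,\ldots,g^N$ in a $k$-basis of $D$ form a matrix over $k[t]$. Its minors of order $N+1$ vanish on $k^r$, hence identically. So $g$ is algebraic over $k(t)$, and therefore invertible in the domain $k(t)\otimes_kD$. This shows that $k(t)\otimes_kD$ is a division ring.

Since $L$ is finite over a field of the form $k(t)$, the simple ring $L\otimes_kD$ is finite-dimensional over a division subring, and so it is Artinian.
\end{proof}

\begin{proposition}\label{algebraic}
Suppose that $k$ is perfect, that $D$ has locally bounded degree, and that every non-constant polynomial in $k[q]$ has a zero in $D$. Then, for every right ideal $I$ in $R$,
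\[\J(\V(I))=\J(\V_c(I))=\sqrt I=\rad(I).\]
\end{proposition}

\begin{proof}
The field $k$ is infinite. Otherwise $D$ would be commutative, by Jacobson's theorem on algebraic division algebras over finite fields \cite[Theorem 13.11]{Lam}, and $D=k$ would be a finite algebraically closed field. Put
\[\widehat I=\bigcap_\m(I+\m R),\]
where $\m$ runs over the maximal ideals of $C$.

We first show that $\J(\V_c(I))\subseteq\widehat I$. Let $P\notin I+\m R$. The field $C/\m$ is a finite separable extension of $k$, so it has a primitive element, and by hypothesis it embeds in $D$ over $k$. Let $a\in D_c^n$ be the image of $(q_1,\ldots,q_n)$. Then $D_a$ is a simple module over the simple Artinian ring $R/\m R$. Hence $R/(I+\m R)$ is a direct sum of copies of $D_a$, and one of the projections does not kill the class of $P$. If $w$ is the image of $1$ under this projection, then $w\cdot I=0$ and $w\cdot P\ne0$. By \eqref{eval}, the point $w^{-1}aw$ lies in $\V_c(I)$ and is not a zero of $P$.

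Next we show that $\widehat I\subseteq\rad(I)$. Let $P\notin\rad(I)$. By Proposition \ref{radical}, $P\notin I(\p)$ for some $\p$. This means that $P$ has non-zero image in $L\otimes_CR/I$, where $L$ is the field of fractions of $C/\p$. By Lemma \ref{artinian} this module is projective over $L\otimes_kD$. So there is a homomorphism of right $R$-modules $\varphi:R/I\to L\otimes_kD$ with $\varphi(P+I)\neq0$. After clearing the denominator of $\varphi(1+I)$, we may assume that $\varphi$ takes values in $(C/\p)\otimes_kD$. By the classical Nullstellensatz, some coordinate of $\varphi(P+I)$ in a $k$-basis of $D$ is non-zero modulo some maximal ideal $\m\supseteq\p$. Then $P\notin I+\m R$.

Together with \eqref{chain}, these two inclusions give
\[\J(\V_c(I))=\widehat I=\sqrt I=\rad(I).\]

Since $\J(\V(I))\subseteq\J(\V_c(I))$, it remains to prove that $\widehat I$ vanishes at each $a\in\V(I)$. Let $\mu_i$ be the minimal polynomial of $a_i$ over $k$, and let $\mathfrak b$ be the ideal of $C$ generated by $\mu_1(q_1),\ldots,\mu_n(q_n)$. For $d\in D$, the value of $\mu_i(q_i)q^\ell d$ at $a$ is
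\[a_1^{\ell_1}\cdots\bigl(\mu_i(a_i)a_i^{\ell_i}\bigr)\cdots a_n^{\ell_n}d=0.\]
So every element of $I+\mathfrak bR$ vanishes at $a$. The $\mu_i$ are separable, hence $C/\mathfrak b$ is a finite product of fields. Decomposing $R/(I+\mathfrak bR)$ by the corresponding central idempotents, we get
\[I+\mathfrak bR=\bigcap_{\m\supseteq\mathfrak b}(I+\m R)\supseteq\widehat I.\qedhere\]
\end{proof}

For $D=\mathbb H$ this recovers \eqref{gsv}. In \cite{GSV}, $\J(Z)$ denotes the right ideal generated by the polynomials vanishing on $Z$. Under the hypotheses of Proposition \ref{algebraic} the two definitions agree for $Z=\V(I)$.

\section{Strong versions of the Hilbert Nullstellensatz and algebraic sets}

We can now prove the Nullstellensatz over an arbitrary division ring. For a field $L\supseteq k$ and $\xi\in L^n$, let $\varepsilon_\xi:R\to L\otimes_kD$ be the ring homomorphism given by $\varepsilon_\xi(P)=\sum_\ell\xi^\ell\otimes p_\ell$.

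\begin{theorem}\label{strong}
Let $D$ be a division ring, let $I$ be a right ideal in $R$ and let $P\in R$. The following are equivalent:
\begin{enumerate}
\item $P$ vanishes at every zero of $I$ in $E_c^n$, for every extension $E$ of $D$;
\item $P\in\rad(I)$;
\item $\varepsilon_\xi(P)$ belongs to the right ideal generated by $\varepsilon_\xi(I)$, for every field $L\supseteq k$ and every $\xi\in L^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{generic}, condition (1) says that $P$ lies in every prime right ideal containing $I$. By Proposition \ref{radical} this is equivalent to (2).

Given $\xi$, let $\p$ be the kernel of $\varepsilon_\xi$ on $C$. If $P\in I(\p)$, then the membership in (3) holds at $\xi$. The converse is true when $L$ is the field of fractions of $C/\p$, because $L\otimes_kD$ is then the localization of $R/\p R$ at $C\setminus\p$. So (2) and (3) are equivalent, again by Proposition \ref{radical}.
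\end{proof}

A division $k$-algebra $\Omega$ is \emph{existentially closed} if every finite system of equations and inequations in non-commuting unknowns, with coefficients in $\Omega$, which has a solution in a larger division $k$-algebra has one in $\Omega$. Every division $k$-algebra embeds in an existentially closed one, and the center of the latter is $k$; see \cite[\S6.5]{Co2}. Hence the next result completes the proof of Theorem A.

\begin{theorem}\label{closed}
Let $\Omega$ be existentially closed and let $I$ be a right ideal in $\Omega[q_1,\ldots,q_n]$. Then
\[\J(\V_c(I))=\sqrt I=\rad(I).\]
\end{theorem}

\begin{proof}
Let $P_1,\ldots,P_r$ generate $I$ and let $P\notin\rad(I)$. By Theorem \ref{strong}, the finite system
\[a_ia_j=a_ja_i,\qquad P_1(a)=\cdots=P_r(a)=0,\qquad P(a)\ne0\]
has a solution in an extension of $\Omega$, hence in $\Omega$. Thus $P\notin\J(\V_c(I))$, and we conclude by \eqref{chain}.
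\end{proof}

If $\Omega\supseteq D$ is existentially closed, it is enough to take $E=\Omega$ in Theorem \ref{strong}(1). Indeed, any other $E$ can be amalgamated with $\Omega$ over $D$ by Theorem \ref{cohn}(1), and the same argument applies.

Let us call the sets $\V_c(I)$ \emph{algebraic}. A non-empty algebraic set is \emph{irreducible} if it is not a finite union of proper algebraic subsets. We obtain the analogue of the quaternionic correspondence of \cite{GSV,GSV2}.

\begin{corollary}
Over an existentially closed $\Omega$, the operators $\V_c$ and $\J$ are mutually inverse bijections between semiprime right ideals and algebraic sets. Prime right ideals correspond to irreducible sets, and maximal right ideals to points.
\end{corollary}

\begin{proof}
The first and the last assertions follow from Theorem \ref{closed}.

Let $I$ be prime, and let $\V_c(I_1),\ldots,\V_c(I_s)$ be proper subsets of $\V_c(I)$. Choose $Q_j\in I_j\setminus I$. The point given by Proposition \ref{generic} is a zero of $I$ at which no $Q_j$ vanishes. Since $\Omega$ is existentially closed, there is such a point in $\Omega_c^n$. So $\V_c(I)$ is irreducible.

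If $I$ is proper and semiprime but not prime, take $z\in C\setminus I$ and $P\notin I$ with $zP\in I$. By \eqref{eval}, $\V_c(I)=\V_c(I+zR)\cup\V_c(I+PR)$, and both subsets are proper by Theorem \ref{closed}.
\end{proof}

We now turn to the Nullstellensatz on the whole of $D^n$. The following statement contains Theorem B.

\begin{theorem}\label{classification}
Let $D$ be a division ring. If $\J(\V(I))=\rad(I)$ for all right ideals in one and in two variables, then $D$ is algebraically closed, $D$ is algebraic over $k$, and $k$ is perfect.

Conversely, suppose that these three conditions hold and that $D$ has locally bounded degree; the last assumption is automatic if $k$ is uncountable or $D$ is locally finite. Then $\J(\V(I))=\sqrt I=\rad(I)$ for all right ideals in any number of variables.
\end{theorem}

\begin{proof}
The second part follows from Proposition \ref{algebraic}. Let us prove the first.

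A non-constant $P\in D[q]$ lies in a maximal right ideal, which is semiprime. Hence $1\notin\rad(PD[q])$, and so $P$ has a zero in $D$.

By Lemma \ref{withweyl}, $D$ contains no Weyl pair. Lemma \ref{noweyl} then shows that $D$ is algebraic over $k$.

Finally, suppose that $k$ has characteristic $p$ and that $\lambda\in k$ is not a $p$-th power in $k$. Take $a\in D$ with $a^p=\lambda$. The derivation $\delta(v)=av-va$ is non-zero, since $a\notin k$, and $\delta^p(v)=a^pv-va^p=0$. So there is $v\in D$ with $\delta(v)\ne0$ and $\delta^2(v)=0$. Then $\delta(v\,\delta(v)^{-1})=1$, and we have found a Weyl pair, a contradiction.
\end{proof}

\section{Algebraically closed division rings which are locally finite}

In view of Proposition \ref{algebraic}, to prove Theorem C we must adjoin roots of central polynomials to a division algebra $A$ while keeping it finite-dimensional over its center. Extension of scalars may create zero divisors, and Theorem \ref{cohn}(1) gives no control on the dimension. We use instead an algebra of equivariant rational maps.

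Embedding problems of this type were studied by Rowen and Saltman \cite{RS}. The idea of controlling a generic algebra by the dimensions of representations comes from the theory of index reduction \cite{SV,Me}. We give a direct argument for the case we need.

Let $k$ be a field of characteristic zero, let $A$ be a central division $k$-algebra of dimension $d^2$, and let $K$ be a field extension of $k$ of finite degree $m$. The algebra $V=K\otimes_kA$ is a right $A$-vector space of dimension $m$. Consider the algebraic groups over $k$
\[G_1=\text{the group of units of }V,\qquad G_2=\mathrm{GL}_m,\qquad G=G_1\times G_2.\]
Both factors contain the non-zero scalars of $k$. Since $G$ is open in an affine space, $G(k)$ is Zariski dense in $G$.

\begin{lemma}\label{divisible}
Let $H$ be a finite-dimensional right $A$-vector space with an algebraic $A$-linear action of $G$. Suppose that $(\lambda,\lambda)$ acts as multiplication by $\lambda$ for every $\lambda\in k^\times$. Then $m$ divides $\dim_AH$.
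\end{lemma}

\begin{proof}
The weight spaces of the central torus of pairs of scalars are stable under $A$ and $G$. So we may assume that $(\lambda,\mu)$ acts as $\lambda^s\mu^t$, with $s+t=1$. Put $r=\dim_AH$.

The weight spaces of the diagonal torus of $G_2$ are $A$-subspaces of $H$. Add up their weights, each counted with the $A$-dimension of its weight space. The result is invariant under permutations, so it has the form $(e,\ldots,e)\in\mathbb Z^m$. The coordinates of each weight have sum $t$. Hence $tr=me$.

The algebra $\End_A(H)$ is central simple of degree $dr$. Composing the action of $G_1$ with its reduced norm, we get a character $\chi$ of $G_1$, defined over $k$, with $\chi(\lambda)=\lambda^{sdr}$ on scalars. Over an algebraic closure $\bar k$, the group $G_1$ is a product of $m$ copies of $\mathrm{GL}_d$, indexed by the embeddings $\sigma:K\to\bar k$. Thus $\chi=\prod_\sigma\det_\sigma^{e_\sigma}$ for some integers $e_\sigma$. The Galois group of $\bar k/k$ fixes $\chi$ and permutes the characters $\det_\sigma$ transitively, so all the $e_\sigma$ are equal to one integer $e'$. Evaluating on scalars gives $sdr=mde'$, that is, $sr=me'$.

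Therefore $r=sr+tr=m(e+e')$.
\end{proof}

\begin{proposition}\label{joint}
There is a division $k$-algebra $B$, finite-dimensional over its center, which contains $A$ and $K$ as $k$-subalgebras. If $k$ is countable, so is $B$.
\end{proposition}

\begin{proof}
Let $G$ act on $V$ through left multiplication by $G_1$. This action commutes with the right action of $A$ and with multiplication by $K$. Let $U=V^m$ be the $k$-vector space of rows $u=(u_1,\ldots,u_m)$, with the action $(g,h)u=guh^{-1}$. Denote by $\mathcal O=k[U]$ the ring of polynomial functions on $U$, and by $F$ its field of fractions. Define
\[B=\bigl(F\otimes_k\End_A(V)\bigr)^{G(k)}.\]
Thus $B$ is the algebra of rational maps $\varphi$ from $U$ to $\End_A(V)$ such that
\[\varphi(guh^{-1})=g\,\varphi(u)\,g^{-1}\qquad\text{for all }(g,h)\in G(k).\]
It is countable if $k$ is.

The multiplications by elements of $K$, seen as constant maps, give an embedding of $K$ in $B$. For $u$ in a non-empty Zariski open subset of $U$, the vectors $u_1,\ldots,u_m$ form an $A$-basis of $V$. For $\alpha\in A$ we can then define
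\[\varphi_\alpha(u)\Bigl(\sum_ju_j\beta_j\Bigr)=\sum_ju_j\alpha\beta_j\qquad(\beta_j\in A).\]
The map $\varphi_\alpha$ is rational in $u$. It is equivariant, because $g$ is $A$-linear and the entries of $h$ lie in $k$. Since $\varphi_\alpha\varphi_\beta=\varphi_{\alpha\beta}$, the map $\alpha\mapsto\varphi_\alpha$ embeds the $k$-algebra $A$ in $B$.

The field $k'=F^{G(k)}$ is central in $B$. Elements of $B$ which are linearly dependent over $F$ are already dependent over $k'$: a shortest relation, normalized to have one coefficient equal to $1$, is fixed by $G(k)$. Hence $\dim_{k'}B\le(md)^2$. It is now enough to show that $B$ has no zero divisors. We prove that each non-zero $\varphi\in B$ is injective on $F\otimes_kV$.

Let
\[Y=\ker\varphi\cap(\mathcal O\otimes_kV).\]
This is a finitely generated $\mathcal O$-module of rank $\dim_F\ker\varphi$. It is stable under $A$ and under $G(k)$, so by density it is a subrepresentation of the algebraic representation $\mathcal O\otimes_kV$ of $G$. Regard $k$ as the residue field of $\mathcal O$ at the origin, and set
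\[H_i=\operatorname{Tor}^{\mathcal O}_i(Y,k).\]
These finite-dimensional spaces are the homology groups of the Koszul complex $Y\otimes_k\bigwedge^\bullet U^*$, whose differentials commute with $A$ and $G$. So each $H_i$ is a right $A$-vector space with an algebraic $A$-linear action of $G$. The element $(\lambda,\lambda)$ acts trivially on $U$ and as $\lambda$ on $V$. Hence it acts as $\lambda$ on the whole complex, and so on $H_i$. By Lemma \ref{divisible}, $md^2$ divides $\dim_kH_i$.

The localization of $Y$ at the origin has a finite free resolution, which gives
\[\dim_F\ker\varphi=\operatorname{rank}_{\mathcal O}Y=\sum_i(-1)^i\dim_kH_i.\]
Thus $\dim_F\ker\varphi$ is a multiple of $md^2=\dim_F(F\otimes_kV)$. Since $\varphi\neq0$, we conclude that $\ker\varphi=0$.
\end{proof}

Iterating this construction, we obtain Theorem C.

\begin{theorem}\label{examples}
Let $A_0$ be a countable division ring of characteristic zero, finite-dimensional over its center. Then $A_0$ has an extension $D$ which is algebraically closed and locally finite, and which contains elements of arbitrarily large degree over its center. For every $n$ and every right ideal $I$ in $D[q_1,\ldots,q_n]$,
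\[\J(\V(I))=\J(\V_c(I))=\sqrt I=\rad(I).\]
\end{theorem}

\begin{proof}
We construct countable division rings $A_0\subseteq A_1\subseteq\cdots$, finite-dimensional over their centers $k_0\subseteq k_1\subseteq\cdots$. Suppose that we are given $A_i$ and a non-constant polynomial $\pi_i\in k_i[q]$. Apply Proposition \ref{joint} to $A_i$ and to the field defined by an irreducible factor of $\pi_i$. We get an extension $B$ of $A_i$ in which $\pi_i$ has a zero. Let $Z$ be the center of $B$.

Adjoin to $B$ two variables $x,y$ which commute with $B$ and satisfy $xy=-yx$. The resulting skew polynomial ring is a domain, free of rank $4\dim_ZB$ over its center $Z[x^2,y^2]$. Let $A_{i+1}$ be its division ring of fractions. Its center is $k_{i+1}=Z(x^2,y^2)$. Since the simple algebra $Z\otimes_{k_i}A_i$ embeds in $B$, we have
\[\dim_{k_{i+1}}A_{i+1}\ge4\dim_{k_i}A_i.\]
All the fields $k_j$ are countable. So, by a diagonal enumeration, we can arrange that every non-constant polynomial over any $k_j$ occurs as $\pi_i$ for some $i\ge j$.

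Let $D=\bigcup_iA_i$. Its center is $k=\bigcup_ik_i$, and $D$ is the increasing union of the subalgebras $kA_i\cong k\otimes_{k_i}A_i$. These are finite-dimensional central division $k$-algebras of unbounded degree. Hence $D$ is locally finite, and primitive elements of their maximal subfields have unbounded degree over $k$.

Every non-constant polynomial in $k[q]$ has a zero in $D$, so Proposition \ref{algebraic} gives the stated equalities. By Theorem \ref{classification}, $D$ is algebraically closed.
\end{proof}

We say that $D$ satisfies the \emph{weak Nullstellensatz} if, for every $n$, each maximal right ideal of $D[q_1,\ldots,q_n]$ has the form $I_a$ with $a\in D^n_c$. For fields the weak and the strong forms are equivalent. Our last result shows that this equivalence does not extend to division rings.

\begin{theorem}\label{weak}
There is a division ring $D'$ which satisfies the weak Nullstellensatz and has a prime right ideal $I$ in $D'[q]$ such that $\J(\V_c(I))\neq\rad(I)$.
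\end{theorem}

\begin{proof}
A right module over $D[q_1,\ldots,q_n]$ is a right $D$-vector space with $n$ commuting endomorphisms. By the theorem of Amitsur and Small \cite{AS}, the simple modules are finite-dimensional over $D$. The right ideals of codimension one are exactly the $I_a$ with $a\in D_c^n$. So the weak Nullstellensatz holds if and only if, for all $n,r\geq1$, any $n$ commuting $r\times r$ matrices over $D$ have a common invariant line. For fixed $n$ and $r$ this is a first-order property of $D$.

Let $D$ be as in Theorem \ref{examples}. It satisfies the weak Nullstellensatz, since a maximal right ideal is semiprime and therefore has a zero in $D^n_c$. It contains no Weyl pair, by Lemma \ref{withweyl}. Let $D'$ be the ultrapower of $D$ with respect to a non-principal ultrafilter on $\mathbb N$. By \L o\'s's theorem, $D'$ has both properties, and its center is the ultrapower of $k$.

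Choose $a_i\in D$ of degree greater than $i$ over $k$. The class $a\in D'$ of the sequence $(a_i)$ is transcendental over the center of $D'$. By Lemma \ref{noweyl} and its proof, $I=(q-a)^2D'[q]$ has the required properties.
\end{proof}

\begin{remark}
Two questions are not settled here.
\begin{enumerate}
\item Theorem \ref{classification} leaves open the case of an algebraically closed division ring which is algebraic over a countable perfect center but does not have locally bounded degree. We do not know whether such a ring exists.
\item The algebraicity of $D$ in Theorem \ref{classification} and the counterexample in Theorem \ref{weak} are obtained for $\rad(I)$, the radical singled out by Theorem \ref{strong}. We do not know whether they remain true with $\sqrt I$ in its place. The proofs that $D$ is algebraically closed and that $k$ is perfect work for both radicals. In particular, a locally finite division ring satisfies \eqref{gsv} for all $n$ and $I$ if and only if it is algebraically closed and its center is perfect.
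\end{enumerate}
\end{remark}

\end{document}
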